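\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{proper}[prop]{Property}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Distortion and Galois conjugates of slopes]{Distortion of affine interval exchange transformations and Galois conjugates of slopes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study distortion in the group $V_{\Lambda,A}$ of affine interval exchange transformations with slopes in $\Lambda$ and break points in $A$. By a theorem of Guelman and Liousse, a distorted element has an iterate conjugate to a product of irrational restricted rotations. We find a second obstruction to distortion: a field embedding $\sigma$ that moves a rotation number and satisfies $|\sigma(\lambda)|=\lambda^{-s}$ on $\Lambda$, with $0\le s\le 1$. For algebraic slopes we prove that there is no other obstruction, and that the word length of $f^n$ has order $n$, order $n^{1/s}$ with $s>1$, or order $\log n$ (in one special case, the last is obtained up to a factor $\log n$). For arbitrary slopes and free break points, we obtain the same criterion outside a countable set of rotation numbers. As consequences, groups with irrational Pisot slopes have no distorted element, and the exponents $1/s$ that occur are dense in $(0,1)$.
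\end{abstract}

\maketitle

\section{Introduction.}

An element $f$ of infinite order in a group is \emph{distorted} if the word length of $f^n$ is $o(n)$ in some finitely generated subgroup. Distorted elements are abundant in groups of homeomorphisms and diffeomorphisms of the circle (Calegari--Freedman \cite{CF}, Avila \cite{Av}). They do not exist in the group of interval exchange transformations (Novak \cite{No}), nor in the Higman--Thompson groups $V_n$ (see \cite{Bl}).

For the group $\cA$ of affine interval exchange transformations (AIETs) of $[0,1)$, the picture is known. Call $f\in\cA$ a \emph{multirotation} if some iterate $f^k$, $k>0$, is conjugate in $\cA$ to a nonempty product of restricted rotations of infinite order with disjoint supports. Guelman and Liousse \cite{GL} proved that every distorted element of $\cA$ is a multirotation, and deduced that the group of rational AIETs has no distorted element; see also Cornulier \cite{Co}. Conversely, Banecki and Szarek \cite{BaS} proved that irrational rotations are distorted among piecewise affine circle homeomorphisms. Their argument gives logarithmic word length, which is optimal by unpublished work of Liousse and Navas reported in \cite{Av}. Guelman and Militon \cite{GM} recently characterized distortion for generalized interval exchanges.

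The construction of \cite{BaS} uses the slope $2$. It leaves open what happens when the slopes are prescribed, as they are in the groups of Bieri--Strebel \cite{BS} and Stein \cite{St}. This is the question we address.

Throughout, $\Lambda$ is a nontrivial finitely generated subgroup of $\R_{>0}$, $K=\Q(\Lambda)$, and $A\subset\R$ is a module over the ring $\Z[\Lambda]\subset \R$, with $1\in A$. We write $V=V_{\Lambda,A}$ for the group of AIETs with slopes in $\Lambda$ whose break points, and their images, lie in $A$. Every finitely generated subgroup of $\cA$ lies in such a group.

For an irrational number $\rho$, let $\Sigma(\rho)$ be the set of $s\ge0$ for which there is a field embedding $\sigma:K(\rho)\to\C$ with $\sigma(\rho)\neq\rho$ and
\begin{equation}\label{ray}
|\sigma(\lambda)|=\lambda^{-s}\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
For a multirotation $f$, fix an iterate and a conjugacy as above; our statements hold for any choice. The \emph{rotation numbers} $\rho_i$ of $f$ are the angles of the restricted rotations divided by the lengths of their supports. We set $\Sigma(f)=\bigcup_i\Sigma(\rho_i)$.

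Our first result strengthens the theorem of \cite{GL}, for all $\Lambda$ and $A$.

\begin{theo}\label{LOW}
Every distorted element of $V$ is a multirotation with $\Sigma(f)\cap[0,1]=\emptyset$. More precisely, let $f\in V$ be a multirotation and $S\subset V$ a finite set with $f\in\langle S\rangle$. For each $s\in\Sigma(f)$ there is $c>0$ such that
$$|f^n|_S\ge c\,n^{1/\max(1,s)}\qquad(n\ge1).$$
In all cases, $|f^n|_S\ge c\log n$ for some $c>0$.
\end{theo}

Our main result is that these bounds are attained. We say that $f$ has \emph{growth} $\omega(n)$ in $V$ if $|f^n|_S=O(\omega(n))$ for some finite $S\subset V$, and $\omega(n)=O(|f^n|_S)$ for every finite $S\subset V$ with $f\in\langle S\rangle$. We call $\Lambda$ \emph{reciprocal} if $\lambda\mapsto\lambda^{-1}$ extends to an automorphism $\iota$ of $K$.

\begin{theo}\label{ALG}
Suppose that $\Lambda$ consists of algebraic numbers. An element $f\in V$ is distorted in $V$ if and only if it is a multirotation and $\Sigma(f)\cap[0,1]=\emptyset$. For a multirotation $f$, let $s$ be the minimum of the finite set $\Sigma(f)$, with $\min\emptyset=\infty$.
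\begin{enumerate}
\item If $s\le1$, then $f$ has growth $n$.
\item If $1<s<\infty$, then $f$ has growth $n^{1/s}$.
\item If $s=\infty$, then $f$ has growth $\log n$, except possibly when $\Lambda$ is reciprocal and not cyclic. In that case $|f^n|_S=O((\log n)^2)$ for some finite $S\subset V$.
\end{enumerate}
\end{theo}

If there is enough freedom in the break points, algebraicity can be dropped from the criterion.

\begin{theo}\label{GEN}
Let $\Lambda$ be arbitrary and let $A$ be a $K$-vector space, for instance $A=\R$.
\begin{enumerate}
\item If no embedding $\sigma:K\to\C$ satisfies \eqref{ray} with $s\in[0,1]$, then the distorted elements of $V$ are exactly its multirotations.
\item Otherwise, no multirotation having a rotation number outside the countable field $K$ is distorted in $V$.
\end{enumerate}
\end{theo}

Here are some consequences. The first one applies in particular to the golden ratio Thompson groups $T_\tau$ and $V_\tau$ of \cite{BNR}, which contain irrational rotations.

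\begin{coro}\label{PISOT}
If $\Lambda$ is generated by an irrational Pisot number, by a Salem number, or by algebraically independent numbers, then $V_{\Lambda,A}$ has no distorted element, whatever $A$ is.
\end{coro}

\begin{coro}\label{EXP}
Let $p\ge q\ge2$ be integers and let $\lambda>1$ be the positive root of $qx^2-px-1$. Every multirotation of $V_{\langle\lambda\rangle,A}$ has growth $n^\theta$, where $\theta=\log\lambda/\log(q\lambda)$. These exponents are irrational and dense in $(0,1)$.
\end{coro}

\begin{coro}\label{TRANS}
Let $x\in(1,2)$ be transcendental. Irrational rotations are distorted in $V_{\langle x,3-x\rangle,\R}$, although $V_{\langle x\rangle,\R}$ and $V_{\langle 3-x\rangle,\R}$ have no distorted element.
\end{coro}

Theorem \ref{ALG} and Corollary \ref{PISOT} determine the growth of every element of infinite order when $\Lambda$ is cyclic. For $\Lambda=\langle2\rangle$ we recover the results of Banecki--Szarek and Liousse--Navas. Two points remain open. We do not close the gap in Theorem \ref{ALG}(3). For non-algebraic $\Lambda$, we prove that an element is distorted only under the hypotheses of Theorem \ref{GEN}(1), and without a rate.

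\medskip
\noindent{\bf This paper is organized as follows:}
\begin{itemize}
\item Section 2 fixes notation and gives a normal form for multirotations of $V$.
\item Section 3 proves Theorem \ref{LOW}.
\item Section 4 shows how short words that act as a translation on a bounded interval yield short words for a rotation.
\item Section 5 constructs such words.
\item Sections 6 and 7 prove Theorems \ref{ALG} and \ref{GEN}, and Section 8 proves the corollaries.
\end{itemize}

\section{Preliminaries.}

\subsection{Piecewise affine maps.}
Let $\Gamma$ be the group of maps $x\mapsto\lambda x+a$ with $\lambda\in\Lambda$ and $a\in A$. We write $\tau_a(x)=x+a$ and $d_\lambda(x)=\lambda x$. A map is \emph{piecewise $\Gamma$} if its domain is a finite union of left-closed, right-open intervals with endpoints in $A\cup\{\pm\infty\}$, on each of which it agrees with an element of $\Gamma$. Note that $A$ is dense in $\R$.

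For $\ell\in A$, $\ell>0$, let $V(\ell)$ be the group of piecewise $\Gamma$ bijections of $[0,\ell)$, which we identify with $\R/\ell\Z$. Thus $V=V(1)$. For $t\in A$, the rotation $R_t\in V(\ell)$ is $x\mapsto x+t \bmod \ell$. A \emph{restricted rotation} is an AIET that is such a rotation on one interval, with arbitrary real length and angle, and the identity elsewhere.

Let $G$ be the group of piecewise $\Gamma$ bijections of $\R$, and $G_c$ the subgroup of those with bounded support.

\begin{proper}\label{ext}
Every injective piecewise $\Gamma$ map $\gamma$ with bounded domain $J$ extends to an element of $G_c$.
\end{proper}

Indeed, for $L\in A$ large, first exchange $J$ and $J+L$ by $\tau_L$, then exchange $J+L$ and $\gamma(J)$ by $\gamma\tau_{-L}$.

We write $[g,h]=ghg^{-1}h^{-1}$. We shall often use that $ghg^{-1}$ depends only on the restriction of $g$ to the support of $h$.

\subsection{Distortion and multirotations.}
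We denote by $|g|_S$ the word length of $g\in\langle S\rangle$. By subadditivity, $|f^n|_S/n$ converges to its infimum. We use the following result, which is Theorem 1 of \cite{GL}: \emph{every distorted element of $\cA$ is a multirotation.}

\begin{lemm}\label{normal}
Let $f\in V$ be a multirotation with rotation numbers $\rho_i$, and let $F=f^k$ be the chosen iterate. The support of $F$ is a disjoint union of invariant sets $U_i$ with the following property. There are $\alpha_i,\ell_i\in A$ with $\alpha_i/\ell_i=\rho_i$, and a piecewise $\Gamma$ bijection $[0,\ell_i)\to U_i$ conjugating $R_{\alpha_i}$ to $F|_{U_i}$.
\end{lemm}

\begin{proof}
Consider one restricted rotation, of angle $\alpha$ and length $\ell$. The conjugacy lifts to an $\ell$-periodic piecewise affine map $\phi:\R\to[0,1)$ with $\phi(x+\alpha)=F(\phi(x))$. Let $\gamma(x)$ be the affine map that agrees with $\phi$ just to the right of $x$. For $a\in\{\alpha,\ell\}$ we have $\Gamma\gamma(x+a)\tau_a=\Gamma\gamma(x)$. So the set of points where the coset $\Gamma\gamma(x)$ jumps is locally finite and invariant under the dense group $\Z\alpha+\Z\ell$. It is therefore empty, and the coset is a constant $\Gamma\gamma_0$, with $\gamma_0\tau_a\gamma_0^{-1}\in\Gamma$. After replacing $\phi$ by $\phi\gamma_0^{-1}$, and rescaling $\alpha,\ell$ accordingly, all germs of $\phi$ are in $\Gamma$ and $\alpha,\ell\in A$.

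If $x\notin A$ is not a break point of $\phi$, then $\phi(x)\notin A$. Hence $F^{\pm1}$ is affine near $\phi(x)$, and $x\pm\alpha$ are not break points. Thus the set of break points outside $A$ is invariant under $\Z\alpha+\Z\ell$, and it is empty too. Restrict $\phi$ to $[0,\ell)$.
\end{proof}

These bijections embed $\prod_iV(\ell_i)$ in $V$. To bound the word length of $f^n$ from above, it therefore suffices to bound that of each $R_{\alpha_i}^n$ in $V(\ell_i)$.

\section{Conjugates of slopes prevent distortion.}

We prove Theorem \ref{LOW}. Its first sentence follows from the rest and from the theorem of \cite{GL}. We may assume that $S$ is symmetric, and it suffices to estimate $|F^n|_S$.

Fix $U,\alpha,\ell,\rho$ as in Lemma \ref{normal}, and an embedding $\sigma$ of $K(\rho)$ with $\sigma(\rho)\ne\rho$. One exists because $\rho$ is irrational. Extend $\sigma$ to a finitely generated field containing $\ell$, the coefficients of the elements of $S$ and those of the conjugacy. For an affine map $\gamma(y)=Dy+E$, put $\kappa(\gamma)=E/D$.

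The right germ of $F^n$ at any $x\in U$ has the form $\gamma=\gamma_2\tau_t\gamma_1^{-1}$. Here $\gamma_1,\gamma_2$ range over a finite set, and $t=n\alpha-m\ell$ with $m\in\Z$, $|m-n\rho|\le1$. Hence $\kappa(\gamma)=\kappa_1t+\kappa_2$, where $\kappa_1\neq0$ and $\kappa_2$ range over finite sets. Since $\sigma(t)=\sigma(\ell)(n\sigma(\rho)-m)$, there are constants $c,C>0$ with
\begin{equation}\label{big}
|\sigma(\kappa(\gamma))|\ge cn-C .
\end{equation}

Now write $F^n=g_L\cdots g_1$ with $g_j\in S$, and let $D_j(x)\in\Lambda$ be the right derivative of $g_j\cdots g_1$ at $x$. Composing germs gives $\kappa(\gamma)=\sum_{j=1}^La_j/D_j(x)$, where $a_j$ is one of the finitely many translation parts of $g_j$. Thus
\begin{equation}\label{small}
|\sigma(\kappa(\gamma))|\le C\sum_{j=1}^L|\sigma(D_j(x))|^{-1}.
\end{equation}
The right side is at most $C_1^L$ for some constant $C_1$. With \eqref{big}, this gives the logarithmic bound.

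Suppose that $\sigma$ satisfies \eqref{ray}. The sum in \eqref{small} is then $\sum_jD_j(x)^s$. Each $g_j\cdots g_1$ is a bijection of $[0,1)$, so $\int_0^1D_j=1$. We can therefore choose $x\in U$ with $\sum_jD_j(x)\le L/\mathrm{Leb}(U)$. For $s\le1$ use $D_j^s\le1+D_j$, and for $s\ge1$ use $\sum D_j^s\le(\sum D_j)^s$. In both cases $n=O(L^{\max(1,s)})$. \hfill$\square$

\section{From translations to rotations.}

\subsection{Short families.}
Fix a set of indices and a \emph{weight} on it, that is, a function $\omega\ge1$. Operations on families are performed index by index, and single elements are viewed as constant families.

\begin{defi}
A family $g=(g_i)$ in a group is {\bf short} if there is a finite subset $S$ of the group such that $|g_i|_S=O(\omega_i)$. A family $g$ in $G$ is {\bf locally short} if, on every bounded interval, each of $g$ and $g^{-1}$ coincides with a short family of $G_c$.
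\end{defi}

Let $\cS$ be the group of short families of $G_c$ and $\cL$ the group of locally short families. Let $\cB\subset\cL$ consist of the families whose members are all supported in one bounded interval. We have $\cS\subset\cB$. By Property \ref{ext}, families in $G$ that take finitely many values belong to $\cL$.

The next lemma is a quantitative form of a classical commutator trick.

\begin{lemm}\label{central}
The subgroups $\cS$ and $\cB$ are normal in $\cL$, and $\cB/\cS$ is central in $\cL/\cS$.
\end{lemm}

\begin{proof}
Let $g\in\cL$ and $h\in\cB$. Choose $\tilde g\in\cS$ that agrees with $g$ on an interval supporting $h$. Then $ghg^{-1}=\tilde gh\tilde g^{-1}$, which gives normality. Choose $\tilde h\in\cS$ that agrees with $h$ on an interval supporting $\tilde g$. Then
$[g,h]=\tilde g\,(h\tilde g^{-1}h^{-1})=\tilde g\,(\tilde h\tilde g^{-1}\tilde h^{-1})\in\cS$.
\end{proof}

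Let $M=M(\omega)$ be the set of families $t$ in $A$ such that $\tau_t\in\cL$. Its elements are bounded. It contains the finite-valued families, and conjugation by dilations shows that it is a $\Z[\Lambda]$-module.

\subsection{A pairing.}
Fix $\beta\in\Lambda$ with $\beta>1$, and put $\eta=\beta-1$. Let $P\in G$ be the identity on $(-\infty,0]$ and $x\mapsto\beta x$ on $[0,\infty)$. For $y\in A$, set $h_y=[P,\tau_y]$. This homeomorphism is the identity on $(-\infty,-|y|]$ and equals $\tau_{\eta y}$ on $[(\beta+1)|y|,\infty)$. Since $P$ commutes with dilations, $d_\lambda h_yd_\lambda^{-1}=h_{\lambda y}$.

For $x,y\in M$, the family $[\tau_x,h_y]$ belongs to $\cB$. We denote by $\langle x,y\rangle$ its class in the abelian group $\cB/\cS$, written additively. It plays the role of the Sah--Arnoux--Fathi invariant of a rotation of length $x$ and angle $\eta y$ (see \cite{La}).

\begin{lemm}\label{pair}
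The pairing $\langle\cdot,\cdot\rangle$ is biadditive. Moreover:
\begin{enumerate}
\item $\langle\lambda x,\lambda y\rangle=\langle x,y\rangle$ for every finite-valued family $\lambda$ in $\Lambda$;
\item $\langle\eta x,y\rangle$ is the class of $[h_x,h_y]$. In particular, $\langle\eta x,y\rangle=-\langle\eta y,x\rangle$ and $\langle\eta y,y\rangle=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $h_{y+y'}\in h_yh_{y'}\cB$, and commutators with central values are bimultiplicative. Lemma \ref{central} thus gives biadditivity. Conjugation by $d_\lambda$ gives (1).

For (2), write $\tau_{\eta x}=kh_x$. Then $k\in\cL$ is the identity near $+\infty$ and a translation near $-\infty$, uniformly in the index. For a large constant $L\in A$, the family $k'=\tau_{-L}k\tau_L$ commutes with $h_y$, their supports being disjoint. Also $k^{-1}k'\in\cB$. So $k$ commutes with $h_y$ modulo $\cS$, and $[\tau_{\eta x},h_y]\equiv[h_x,h_y]$ modulo $\cS$.
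\end{proof}

\begin{prop}\label{rot}
Let $\ell\in A$, $\ell>0$, and let $y\in M$ satisfy $\langle\ell,y\rangle=0$. Then the family of rotations $R_{\eta y}$ is short in $V(\ell)$.
\end{prop}

\begin{proof}
Let $u\in\cS$ be supported in an interval $W$ of length less than $\ell/2$, with endpoints in $A$. We first check that its projection $\bar u$ to $\R/\ell\Z$ is short in $V(\ell)$. Let $W'\supset W$ support the generators used for $u$. Choose $\gamma\in\Gamma$ such that $\gamma(W')$ is disjoint from $W$ modulo $\ell$. Conjugating by $\gamma$ and projecting is a homomorphism from the group they generate to $V(\ell)$. The image of $u$ is conjugate to $\bar u$ by the fixed involution that exchanges $W$ and $\gamma(W)$ through $\gamma$. So $\bar u$ is short.

Choose $0=a_0<\dots<a_p=\ell$ in $A$ with gaps less than $\ell/10$, and let $\delta$ be one hundredth of the smallest gap. Subtracting from $y$ a finite-valued family changes neither the hypothesis nor the conclusion. So we may assume $(\beta+1)|y|\le\delta$. Put $h=h_y$ and $t=\eta y$.

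For $0<j<p$, let $z_j$ be a conjugate of $[\tau_{a_j},h]$ by a fixed element of $\Gamma$, chosen so that $z_j$ is supported in $(a_j-\delta,a_j+\delta)$. Put $z_0=z_p=\mathrm{id}$ and
$$k_j=z_j^{-1}\tau_{a_j}h\tau_{a_j}^{-1}.$$
Then $k_j\equiv h$ modulo $\cS$: this is Lemma \ref{central} for $0<j<p$, and the hypothesis for $j=p$. The map $k_j$ is the identity to the left of $a_j-\delta$ and equals $\tau_t$ to the right of $a_j+2\delta$. Hence $u_j=k_{j+1}^{-1}k_j$ is short and supported in $[a_j-\delta,a_{j+1}+2\delta]$.

On $[5\delta,\ell-5\delta]$, the product $\bar u_{p-1}\cdots\bar u_0$ telescopes to $k_p^{-1}k_0=\tau_t$. On $[-5\delta,5\delta]$, only $\bar u_0$ and $\bar u_{p-1}$ act, as $h$ and $h^{-1}\tau_t$ respectively. Therefore
$$\bar u_{p-1}\cdots\bar u_0=R_t\,\bar w,\qquad\text{where }w=\tau_t^{-1}h^{-1}\tau_th .$$
The family $w$ is supported in $[-5\delta,5\delta]$ and has class $\langle\eta y,y\rangle=0$. So $\bar w$ is short, and so is $R_t$.
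\end{proof}

For $\Lambda=\langle2\rangle$, the following statement plays the same role as the explicit identity of \cite[Lemma 2]{BaS}.

\begin{prop}\label{nonrec}
If $\Lambda$ is not reciprocal, there is a nonzero $c\in\Z[\Lambda]$ such that $R_{\eta cy}$ is short in $V(\ell)$, for every weight and every $y\in M$.
\end{prop}

\begin{proof}
Since inversion does not extend to $\Z[\Lambda]$, there is a relation $\sum n_j\lambda_j=0$, with $n_j\in\Z$ and $\lambda_j\in\Lambda$, such that $c=\sum n_j\lambda_j^{-1}\ne0$. Then $\langle\ell,cy\rangle=\langle\sum n_j\lambda_j\ell,y\rangle=0$, and Proposition \ref{rot} applies.
\end{proof}

\section{Short words for translations.}

Concatenating words gives the following.

\begin{proper}\label{sums}
Let $t\in M(\omega)$. The sums $\pm t_{i_1}\pm\dots\pm t_{i_r}$ whose partial sums are bounded by a given constant form a family in $M$, for the weight $\omega_{i_1}+\dots+\omega_{i_r}$.
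\end{proper}

The next lemma extends the doubling argument of \cite[Lemma 1]{BaS}.

\begin{lemm}\label{horner}
Fix finite sets $E\subset\Lambda$ and $E'\subset A$, and $C\geq1$. For each index, suppose given $m\ge0$, elements $\lambda_0=1,\lambda_1,\dots,\lambda_m$ of $\Lambda$ and $b_0,\dots,b_m$ of $A$, such that
$$\lambda_j\ge 1/C,\qquad |b_j|\le C,\qquad \mu_j:=\lambda_{j+1}/\lambda_j\in E,\qquad c_j:=b_j-\mu_jb_{j+1}\in E'.$$
If $b_m\in M(\omega)$, then $b_0\in M(\omega+m)$.
\end{lemm}

\begin{proof}
Let $W$ be a bounded interval centered at $0$, and $W_j=\lambda_j^{-1}W\subset CW$. We have
$$\tau_{b_j}=\tau_{c_j}\,d_{\mu_j}\,\tau_{b_{j+1}}\,d_{\mu_j}^{-1},\qquad d_{\mu_j}^{-1}(W_j)=W_{j+1}.$$
The successive images of $W_j$ under these four maps stay in a fixed bounded interval $W'$. Choose elements of $G_c$ that agree on $W'$ with the finitely many maps $\tau_c$ and $d_\mu^{\pm1}$. Start from a word of length $O(\omega)$ equal to $\tau_{b_m}$ on $CW$. Adding three letters at each step, we get words equal to $\tau_{b_j}$ on $W_j$, for $j=m-1,\dots,0$. The same applies to $-b_0$.
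\end{proof}

Contracting a translation is more expensive. The next lemma shows that the cost suggested by Section 3 is the true one.

\begin{lemm}\label{contract}
If $(y_i)\in M(\omega)$, then the family $(\beta^{-k}\eta y_i)$, indexed by the pairs $(i,k)$ with $k\ge0$, belongs to $M$ for the weight $\beta^k\omega_i$.
\end{lemm}

\begin{proof}
Put $u(x,y)=\tau_xh_y^{-1}\tau_x^{-1}h_y$. Then
\begin{equation}\label{cocycle}
u(x+x',y)=\tau_x\,u(x',y)\,\tau_x^{-1}\,u(x,y),\qquad u(\beta x,\beta y)=d_\beta\,u(x,y)\,d_\beta^{-1}.
\end{equation}
We use the $\beta$-expansion of $1$ (R\'enyi \cite{Re}). Set $x_0=1$, $e_{j+1}=\lfloor\beta x_j\rfloor$ and $x_{j+1}=\beta x_j-e_{j+1}$. Then $x_j\in[0,1]$ and $\sum_{j\geq1} e_j\beta^{-j}\le1$. By Lemma \ref{horner}, the family $(x_j)$ is in $M$ for the weight $j+1$.

Let $W_0\supset[0,1]$ be a bounded interval supporting all the maps $u(x_j,\beta^{-k}y_i)$. Let $W_1=W_0+L$, with $L\in A$ large. By Lemma \ref{central}, the family $[u(x_j,y_i),\tau_L]$ is short for the weight $j+\omega_i$. Let $S$ be a finite set that witnesses this. For each integer $0\le e\le\beta$, add to $S$ an element that equals $x\mapsto(x+e)/\beta$ on $W_0$ and the identity on $W_1$.

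For $u\in G_c$ supported outside $W_1$, let $\|u\|$ be the least $S$-length of a product $uz$ with $z$ supported in $W_1$ (and $\infty$ if there is none). This quantity is subadditive. If $u$ is supported in $W_0$, conjugating it by $x\mapsto(x+e)/\beta$ increases $\|u\|$ by at most $2$.

Fix $i$ and put $\varphi(j,k)=\|u(x_j,\beta^{-k}y_i)\|$. In what follows, $C$ denotes constants independent of $i,j,k$. The choice of $S$ gives $\varphi(j,0)\le C(j+\omega_i)$. By \eqref{cocycle} and the equality $\beta x_j=e_{j+1}+x_{j+1}$,
$$\varphi(j,k)\le e_{j+1}\,\varphi(0,k-1)+\varphi(j+1,k-1)+C .$$
Iterating on the second term,
$$\varphi(0,k)\le\sum_{j=1}^ke_j\,\varphi(0,k-j)+C(k+\omega_i).$$
So $a_k=\beta^{-k}\varphi(0,k)$ satisfies $a_k\le\max_{j<k}a_j+C(k+\omega_i)\beta^{-k}$ for $k\geq1$. It follows that $\varphi(0,k)=O(\beta^k\omega_i)$.

For $k$ at least some $k_0$, the map $u(1,\beta^{-k}y_i)$ is the translation by $\beta^{-k}\eta y_i$ on $[1/3,2/3]$. Given a bounded interval $W$, choose $\gamma\in\Gamma$ of slope $\beta^r$, $r\ge k_0$, with $\gamma([1/3,2/3])\supset W$. Conjugate the word found for $k+r$ by a fixed element of $G_c$ equal to $\gamma$ on $W_0$. The result has length $O(\beta^k\omega_i)$ and is the translation by $\beta^{-k}\eta y_i$ on $W$. The same applies to $-y$.
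\end{proof}

\begin{rema}
If $A=\eta A$, any two bounded intervals with endpoints in $A$ are related by a piecewise $\Gamma$ homeomorphism with slopes $\beta^k$ and $\beta^{k+1}$, for a suitable $k\in\Z$. All the extensions made in Sections 4 and 5 can then be chosen continuous. In this case, the upper bounds for rotations proved below already hold in the subgroup of $V(\ell)$ consisting of circle homeomorphisms.
\end{rema}

\section{Proof of Theorem \ref{ALG}.}

Here $K$ is a number field. The lower bounds, and hence (1), follow from Theorem \ref{LOW}. So let $s>1$. By Lemma \ref{normal}, it suffices to treat a rotation $R_\alpha\in V(\ell)$, where $\rho=\alpha/\ell$ is irrational and every element of $\Sigma(\rho)$ is at least $s$.

The indices are the integers $n\ge3$. The weight is $\omega(n)=n^{1/s}$ if $s<\infty$. If $s=\infty$, it is $(\log n)^2$ when $\Lambda$ is reciprocal and $\log n$ otherwise. Put $t_n=n\alpha-\lfloor n\rho\rfloor\ell$. It is enough to show that $R_{at}$ is short for some integer $a\geq 1$.

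Every nonzero element of $\Z[\Lambda]$ is algebraic, so it divides a positive integer in $\Z[\Lambda]$. Fix $\eta'\in\Z[\Lambda]$ such that $N=\eta\eta'$ is a positive integer.

We note that if $\rho\notin K$, every embedding of $K$ extends to an embedding of $K(\rho)$ that moves $\rho$. If $\Lambda$ is reciprocal, $\iota$ satisfies \eqref{ray} with exponent $1$; hence $\rho\in K$ and $\iota(\rho)=\rho$. In that case we replace $\alpha$ by an integer multiple, so that $\alpha\in\Z[\Lambda]\ell$.

\medskip
\noindent{\bf Step 1: Decomposition along the places of $K$.}

Let $X=K\alpha+K\ell\subset\R$ and $X_\R=X\otimes_\Q\R$. Let $B\subset\Z[\Lambda]\alpha+\Z[\Lambda]\ell$ be a finitely generated group that contains $\alpha,\ell$ and spans $X$ over $\Q$. It is a lattice of $X_\R$. In the reciprocal case $X=K\ell$; we put $\iota(z\ell)=\iota(z)\ell$ and choose $B$ invariant under $\iota$.

Let $\ev:X_\R\to\R$ be the linear extension of the inclusion $X\subset\R$, and let
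$$v=\alpha\otimes1-\ell\otimes\rho .$$
Then $v\neq 0$, $\ev(v)=0$, and $t_n-nv$ is bounded in $X_\R$.

We have $X_\R=\bigoplus_\sigma X_\sigma$, the sum being over the embeddings $\sigma:K\to\C$ up to complex conjugation. On $X_\sigma$, each $\lambda\in\Lambda$ acts as a similarity of ratio $|\sigma(\lambda)|$. Write $v=\sum v_\sigma$. Since $\ev(zw)=z\ev(w)$ for $z\in K$, the form $\ev$ vanishes on $X_\sigma$ for $\sigma\ne\mathrm{id}$. Hence $\ev(v_\sigma)=0$ for every $\sigma$.

If $\rho\in K$ and $\sigma(\rho)=\rho$, then $v_\sigma=0$. So each $\sigma$ with $v_\sigma\ne0$ extends to an embedding that moves $\rho$, and is of one of three types. For each type we choose a sequence $(\lambda_j)_{j\geq0}$ in $\Lambda$.
\begin{itemize}
\item[(a)] $|\sigma(\lambda)|=\lambda^r$ on $\Lambda$, with $r>0$. Take $\lambda_j=\beta^j$.
\item[(b)] $|\sigma(\lambda)|=\lambda^{-r}$ on $\Lambda$, with $r\ge s$. Take $\lambda_j=\beta^{-j}$.
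\item[(c)] The linear forms $\log|\sigma|$ and $\log$ on $\Lambda\otimes\R$ are independent. Choose $\xi\in\Lambda\otimes\R$ at which they equal $1$ and $0$ respectively, and let $\lambda_j$ be a point of $\Lambda$ nearest to $j\xi$. The real numbers $\lambda_j^{\pm1}$ are then bounded.
\end{itemize}
In each case $\lambda_0=1$, the ratios $\mu_j=\lambda_{j+1}/\lambda_j$ take finitely many values, and $|\sigma(\lambda_j)|$ grows exponentially. Let $m=m(n)$ be the least integer with $|\sigma(\lambda_m)|\ge n$. Then $m=O(\log n)$, and $\beta^m=O(n^{1/r})$ in types (a) and (b).

\medskip
\noindent{\bf Step 2: The family $t$ belongs to $M$.}

Fix $\sigma$ with $v_\sigma\ne0$. Choose a sublattice $B'\subset NB$ of finite index with $\mu_jB'\subset NB$ for all $j$. Put $w_j=\lambda_j^{-1}nv_\sigma$, so that $w_j=\mu_jw_{j+1}$ and $w_m$ is bounded. For $j<m$ let $b_j$ be a point of $B'$ nearest to $w_j$, and let $b_m=0$.

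The elements $c_j=b_j-\mu_jb_{j+1}$ of $NB$ are bounded in $X_\R$, uniformly in $n$ and $j$, so they take finitely many values. The real numbers $b_j$ are uniformly bounded because $\ev(w_j)=0$. Finally,
$$b^\sigma:=b_0=\sum_{j<m}\lambda_jc_j .$$
In types (a) and (c), Lemma \ref{horner} gives $b^\sigma\in M(m)$. In type (b) we have $c_j\in\eta A$, so Lemma \ref{contract} and Property \ref{sums} give $b^\sigma\in M(\beta^m)$. In all cases $b^\sigma\in M(\omega)$. The family $t-\sum_\sigma b^\sigma$ is bounded in the lattice $B$, so it is finite-valued. Hence $t\in M(\omega)$.

If $\Lambda$ is not reciprocal, take $c$ as in Proposition \ref{nonrec} and a positive integer $a$ divisible by $\eta c$ in $\Z[\Lambda]$. That proposition, applied to $y=(a/\eta c)\,t$, shows that $R_{at}$ is short.

\medskip
\noindent{\bf Step 3: The reciprocal case.}

The involution $\iota$ of $X_\R$ fixes $v$ and sends $v_\sigma$ to $v_{\sigma\iota}$. We have $|\sigma\iota|=|\sigma|^{-1}$ on $\Lambda$, and $|\sigma|$ is not constant if $v_\sigma\neq0$. So the places with $v_\sigma\ne0$ come in pairs $\{\sigma,\sigma\iota\}$, of types (a) and (b) with the same $r\ge s$, or both of type (c). When $\Lambda$ is cyclic, type (c) does not occur; thus $\Sigma(\rho)\neq\emptyset$ and we are not in case (3) of the theorem.

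Choose in each pair a place $\sigma$ of type (a) or (c). Then $t-\sum(b^\sigma+\iota b^\sigma)$ is finite-valued, the sum being over the chosen places. Set
$$q(x,y)=[\tau_{Nx},h_{\eta'y}],\qquad x\wedge y=\langle Nx,\eta'y\rangle,\qquad p=N\ell .$$
By Lemma \ref{pair}, $\wedge$ is biadditive, antisymmetric and $\Lambda$-invariant. In particular $(zx)\wedge y=x\wedge(\iota(z)y)$ for $z\in\Z[\Lambda]$, and also for finite-valued $z$, by splitting the set of indices.

We claim that, for each chosen $\sigma$ and for the weight $\omega$,
\begin{equation}\label{claim}
\iota b^\sigma\in M\qquad\text{and}\qquad p\wedge(b^\sigma+\iota b^\sigma)=0 .
\end{equation}
Finite-valued families pair trivially with $p$. So \eqref{claim} gives $0=p\wedge t=\langle\ell,N^2\eta't\rangle$, and $R_{N^3t}$ is short by Proposition \ref{rot}.

To prove \eqref{claim}, we index families by the pairs $(n,j)$ with $0\le j\le m(n)$. We use the weight $m+\beta^j$ in type (a) and $m$ in type (c). Put $c_m=0$ and
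$$a_j=\sum_{i<j}\lambda_i^{-1}\iota c_i=\iota b_0-\lambda_j^{-1}\iota b_j .$$
The families $b_j$, $\lambda_j^{-1}p$, $\lambda_j^{-1}\iota c_j$ and $a_j$ belong to $M$. For $b_j$, this is Lemma \ref{horner}. For the other three in type (a), it is Lemma \ref{contract} and Property \ref{sums}. In type (c), apply Lemma \ref{horner} to the sequence $(\lambda_i^{-1})$. With zero digits, it shows that multiplication by $\lambda_j^{-1}$ preserves $M$. With the digits $\iota c_i$, it shows that $\iota b_j\in M$; here the real numbers $\iota b_j$ are bounded because $\ev(\iota w_j)=0$. Taking $j=m$, we get $\iota b^\sigma=a_m\in M(\omega)$.

Write $c_j=z\ell$, with $z$ finite-valued in $\Z[\Lambda]$. Then
$$(\lambda_j^{-1}p)\wedge c_j=-(z\ell)\wedge(\lambda_j^{-1}N\ell)=-\ell\wedge(N\lambda_j^{-1}\iota c_j)=-p\wedge(\lambda_j^{-1}\iota c_j).$$
Since $b_j=c_j+\mu_jb_{j+1}$, it follows for $j<m$ that
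$$(\lambda_j^{-1}p)\wedge b_j-p\wedge a_j=(\lambda_{j+1}^{-1}p)\wedge b_{j+1}-p\wedge a_{j+1}.$$
In other words, if $Z_j=q(\lambda_j^{-1}p,b_j)\,q(p,a_j)^{-1}$, the family $Z_{j+1}^{-1}Z_j$ is short. By definition, this holds with one finite set and one constant for all $(n,j)$. Multiplying over $j$, we find that
$$Z_m^{-1}Z_0=q(p,\iota b^\sigma)\,q(p,b^\sigma)$$
has length $O(m^2+\beta^m)$ in type (a) and $O(m^2)$ in type (c). Both are $O(\omega(n))$. This proves \eqref{claim} and the theorem. \hfill$\square$

\section{Proof of Theorem \ref{GEN}.}

Part (2) follows from Theorem \ref{LOW}, since an embedding of $K$ extends to one that moves any given $\rho\notin K$. From now on we assume the hypothesis of (1). In particular, $\Lambda$ is not reciprocal. Put $w(\lambda)=\max(1,\lambda^{-1})$.

\begin{lemm}\label{wiener}
There is a nonzero $p\in\Z[\Lambda]$ with the following property. For every $\varepsilon>0$, there are an integer $N\ge1$ and integers $n_\lambda$, almost all zero, such that
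$$Np=\sum_{\lambda\in\Lambda}n_\lambda\lambda\qquad\text{and}\qquad\sum_{\lambda\in\Lambda}|n_\lambda|\,w(\lambda)\le\varepsilon N .$$
\end{lemm}

\begin{proof}
We use two theorems of {\L}ojasiewicz (see \cite[\S2 and Theorem 6.4]{BM}). First, a compact semianalytic set is a finite union of connected analytic submanifolds. Second, if $Q\geq0$ and $Q'\geq 0$ are real analytic near such a set $Y$, and every zero of $Q$ in $Y$ is a zero of $Q'$, then $Q'^{\,a}\le CQ$ on $Y$ for some $a,C>0$.

Let $\mathcal R$ be the abstract group ring of $\Lambda\cong\Z^d$. Let $I$ be the kernel of $\mathcal R\to\Z[\Lambda]\subset\R$; it is a prime ideal, with generators $q_1,\dots,q_k$. Let $\mathbb T$ be the dual torus of $\Lambda$ and $Y=\mathbb T\times[0,1]$. We view elements of $\mathcal R$ as functions on $Y$, by sending $\lambda$ to $(\chi,s)\mapsto\chi(\lambda)\lambda^{-s}$. Let $Z\subset Y$ be the zero set of $Q=\sum|q_i|^2$.

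Each point of $Z$ defines a ring homomorphism $\Z[\Lambda]\to\C$ satisfying \eqref{ray}. By hypothesis it is not injective, so the point is a zero of some element of the countable set $\mathcal R\setminus I$. By Baire's theorem and analytic continuation, each of the finitely many connected manifolds forming $Z$ lies in the zero set of a single such element. Their product $p_0\in\mathcal R\setminus I$ vanishes on $Z$, so $|p_0|^a\le CQ$ on $Y$ for some $a,C$.

Define $g_i=p_0^{\,b}\,\overline{q_i}/Q$ outside $Z$ and $g_i=0$ on $Z$. Outside $Z$, the derivatives of $g_i$ of order $r$ are $O(|p_0|^{\,b-r-a(r+1)})$. So for a large integer $b$ the $g_i$ are of class $C^{d+2}$ on $Y$, and $\sum g_iq_i=p_0^{\,b}$.

We now correct the $g_i$ by the Koszul complex argument used for corona problems \cite{Ho}. Let $\mathcal W$ be the algebra of continuous functions $\varphi=\sum_\lambda\varphi_\lambda(s)\chi(\lambda)$ with $\sum_\lambda\max_s|\varphi_\lambda(s)|<\infty$. It contains $C^{d+1}(Y)$. Let $\partial$ be the complex vector field on $Y$ that acts on Fourier coefficients by $\varphi_\lambda\mapsto\varphi_\lambda'+(\log\lambda)\varphi_\lambda$. It annihilates $\mathcal R$.

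For $\varphi\in\mathcal W$, the equation $\partial\psi=\varphi$ has a coefficientwise solution $\psi\in\mathcal W$. Indeed, integrating from $s=0$ when $\lambda\ge1$, and from $s=1$ when $\lambda<1$, gives $\max|\psi_\lambda|\le\max|\varphi_\lambda|$. Solve $\partial\psi_{ij}=g_i\,\partial g_j$ and set
$$G_i=p_0^{\,b}g_i+\sum_j(\psi_{ij}-\psi_{ji})q_j\in\mathcal W .$$
Then $\sum G_iq_i=p_0^{2b}$. Moreover $\partial G_i=0$, because $\sum_jq_j\,\partial g_j=0$ and $\sum_jg_jq_j=p_0^{\,b}$. So the coefficients of $G_i$ have the form $a_\lambda\lambda^{-s}$, with $\sum|a_\lambda|w(\lambda)<\infty$.

Thus $p_0^{2b}=\sum G_iq_i$ holds in the convolution algebra $\ell^1(\Lambda,w)$. Take real parts of the $a_\lambda$, and approximate each $G_i$ by a finitely supported $G_i'$ with rational coefficients, so that $p_0^{2b}-\sum G_i'q_i$ has norm at most $\varepsilon$. Multiply by a common denominator $N$ and evaluate in $\R$. This gives the lemma, with $p$ the value of $p_0^{2b}$.
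\end{proof}

By the theorem of \cite{GL} and Lemma \ref{normal}, it remains to show that $R_\alpha$ is distorted in $V(\ell)$ when $\alpha,\ell\in A$ and $\rho=\alpha/\ell$ is irrational. Let $c$ be given by Proposition \ref{nonrec} and $p$ by Lemma \ref{wiener}. Since $A$ is a $K$-vector space, it contains
$$u_k=\frac{k\alpha-\lfloor k\rho\rfloor\ell}{\eta^2cp}\qquad(k\ge1).$$
This sequence is bounded, has a subsequence tending to $0$, and its increments take two values. By Property \ref{sums}, it is in $M$ for the weight $k$.

For $\lambda\in\Lambda$, write $\lambda=\mu\beta^{-r}$, where $r\ge0$ is the least integer that makes $\mu\ge1$. Then $\beta^r\le\beta w(\lambda)$. Write $\mu$ as a product of $m(\lambda)$ elements of a fixed finite symmetric generating set of $\Lambda$, placing those larger than $1$ first. All partial products are then at least $1$. Apply Lemma \ref{contract}, and then Lemma \ref{horner} with zero digits. We find that the family $(\lambda\eta u_k)$, indexed by the pairs $(\lambda,k)$ with $k\ge m(\lambda)$ and $|\lambda\eta u_k|\le1$, is in $M$ for the weight $k\,w(\lambda)$.

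For each $j\ge1$, apply Lemma \ref{wiener} with $\varepsilon=1/j$, obtaining $N_j$ and $(n_\lambda)$. Choose $k_j\ge j$ such that $k_j\ge m(\lambda)$ whenever $n_\lambda\ne0$, and such that $\sum|n_\lambda\lambda\eta u_{k_j}|\le1$. By Property \ref{sums}, the family
$$y_j=\sum_\lambda n_\lambda\lambda\eta u_{k_j}=N_jp\,\eta u_{k_j}$$
is in $M$ for the weight $N_jk_j/j$. We have $\eta cy_j\equiv N_jk_j\alpha$ modulo $\ell\Z$. By Proposition \ref{nonrec}, there is a finite set $S\subset V(\ell)$ with
$$|R_\alpha^{N_jk_j}|_S=O(N_jk_j/j).$$
After adding $R_\alpha$ to $S$, this shows that $R_\alpha$ is distorted. \hfill$\square$

\section{Proof of Corollaries \ref{PISOT}, \ref{EXP} and \ref{TRANS}.}

\subsection{Proof of Corollary \ref{PISOT}.}
By Theorem \ref{LOW}, it suffices to show that $\Sigma(\rho)$ meets $[0,1]$ for every irrational $\rho$.

Let $\lambda$ be an irrational Pisot number or a Salem number. Its other conjugates $\lambda'$ satisfy $|\lambda'|\le1$. The norm of $\lambda$ is a nonzero integer, so they also satisfy $|\lambda'|\ge\lambda^{-1}$. Hence every embedding $\sigma\ne\mathrm{id}$ of $K$ satisfies \eqref{ray} with some $s\in[0,1]$. One of them moves $\rho$ if $\rho\in K$, and each of them has an extension that moves $\rho$ if $\rho\notin K$.

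Now let $\Lambda$ be generated by $d$ algebraically independent numbers. Almost every point of the unit torus in $\C^d$ has algebraically independent coordinates, and so defines an embedding of $K$ satisfying \eqref{ray} with $s=0$. If $\rho\notin K$, it has an extension that moves $\rho$. If $\rho\in K$, then $\rho$ is a nonconstant rational function of the generators, and almost all of these embeddings move it. \hfill$\square$

\subsection{Proof of Corollary \ref{EXP}.}
The discriminant $p^2+4q$ lies strictly between $p^2$ and $(p+2)^2$, and its parity differs from that of $(p+1)^2$. So $\lambda$ is a quadratic irrational, with conjugate $\lambda'=-1/(q\lambda)$. Thus $\Sigma(\rho)=\{1/\theta\}$ for every irrational $\rho$, and Theorem \ref{ALG}(2) gives the growth.

If $\theta$ were rational, some positive power of $\lambda$ would be rational, which is incompatible with $|\lambda'|<1<\lambda$. Finally, given $\theta_0\in(0,1)$, take $p=\lceil q^{1/(1-\theta_0)}\rceil$ and let $q\to\infty$. Then $q\lambda\sim p$ and $\theta\to\theta_0$. \hfill$\square$

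\subsection{Proof of Corollary \ref{TRANS}.}
Both $x$ and $3-x$ exceed $1$. An embedding satisfying \eqref{ray} with $s\ge0$ would give $3\le|\sigma(x)|+|\sigma(3-x)|\le2$. So Theorem \ref{GEN}(1) applies. The second assertion is a case of Corollary \ref{PISOT}. \hfill$\square$

\end{document}
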